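\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks

\title{The logarithmic Korteweg--de Vries equation:\\ nonlinear superposition and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logarithmic Korteweg--de Vries equation on the line. Carles and Pelinovsky constructed global solutions in the energy space and left their uniqueness open. We prove that uniqueness fails, even for positive classical solutions which conserve mass and energy. In every weighted Sobolev space $\Sigma^m$, $m\ge4$, the smooth data which give rise to a continuum of such solutions are dense among nonnegative functions. In particular, they accumulate at the Gaussian solitary wave. The proof rests on a nonlinear superposition of infinitely many wave packets, which amplify in turn a signal coming from $x=+\infty$.
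\end{abstract}

\section{Introduction}

\subsection{Setting}

This article deals with the \emph{logarithmic Korteweg--de Vries equation}
\begin{equation}\label{kdv}
\partial_tu+\partial_x^3u+\partial_x(u\ln|u|)=0,\qquad u_{|t=0}=u_{\rm in},
\end{equation}
where $x\in\R$ and $u$ is real. It describes long waves in chains of particles with Hertzian interactions, in the limit of weak anharmonicity \cite{JP}. Like the focusing logarithmic Schr\"odinger equation, it has a Gaussian stationary solution,
\begin{equation}\label{gauss}
u_G(x)\coloneqq\exp\Bigl(\frac12-\frac{x^2}4\Bigr).
\end{equation}
The nonlinearity is not Lipschitz at the origin. For the Schr\"odinger equation, an inequality of Cazenave and Haraux \cite{CH} nevertheless gives an $L^2$ estimate for the difference of two solutions, hence uniqueness. Our purpose is to decide whether uniqueness holds for \eqref{kdv}.

\begin{rem}[Small solutions are not weakly nonlinear]\label{scaling}
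If $u$ solves the equation and $\lambda>0$, so does $\lambda u(t,x-t\ln\lambda)$. The strength of an interaction thus depends on ratios of amplitudes only. An oscillation of frequency $k$, carried by a background of comparable size, has a nonlinear effect in a time $1/k$, however small both of them are.
\end{rem}

\subsection{The logarithmic Korteweg--de Vries equation}

The energy space is $\mathcal W\coloneqq\{v\in H^1(\R),\ v^2\ln|v|\in L^1(\R)\}$, and the mass and the energy are
\[
M(v)\coloneqq\int v^2\dd x,\qquad E(v)\coloneqq\frac12\int\Bigl((\partial_xv)^2-v^2\ln|v|+\frac{v^2}2\Bigr)\dd x .
\]

\begin{theorem}[{\cite[Theorem 1.2]{CP}}]\label{thCP}
For any $u_{\rm in}\in\mathcal W$, \eqref{kdv} has a weak solution $u\in L^\infty(\R,\mathcal W)$ such that $M(u(t))\le M(u_{\rm in})$ and $E(u(t))\le E(u_{\rm in})$ for all $t\in\R$.
\end{theorem}

Carles and Pelinovsky also proved uniqueness among the solutions for which $\partial_x\ln|u|$ is bounded. This condition excludes $u_G$ itself, and their orbital stability result for $u_G$ \cite[Corollary 1.3]{CP} is conditional on uniqueness and continuous dependence in $\mathcal W$. The linearization at $u_G$ was later studied in \cite{P}, and periodic waves in \cite{NPC}. For the related nonlinearity $|u|^\alpha\partial_xu$, $0<\alpha<1$, local well-posedness holds in a class of non-vanishing data \cite{LMP}. To our knowledge, uniqueness in Theorem \ref{thCP} has remained open.

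\subsection{Main results}

\subsubsection{Non-uniqueness}

We answer this question in the negative. Set $\jb x\coloneqq(1+x^2)^{1/2}$ and $\Sigma^m\coloneqq\{v\in H^m(\R),\ \jb x^mv\in L^2(\R)\}$, which is contained in $\mathcal W$ for $m\ge1$.

\begin{theorem}[Non-uniqueness for log-KdV]\label{main}
Let $m\ge4$ be an integer and let $v\in\Sigma^m$ be nonnegative. Every neighbourhood of $v$ in $\Sigma^m$ contains a positive function $u_{\rm in}\in\mathcal C^\infty(\R)$ with the following property. There exist arbitrarily small times $T>0$ for which \eqref{kdv} has a family of pairwise distinct classical solutions
\[
u_\Gamma\in\mathcal C([0,T],\Sigma^m),\qquad u_\Gamma(0)=u_{\rm in},\qquad\Gamma\in\mathbb C,\ |\Gamma|\le1 .
\]
All of them are positive and conserve mass and energy.
\end{theorem}

These solutions can be continued for $t<0$ and $t>T$ by Theorem \ref{thCP}, which gives the following consequence.

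\begin{cor}
The solutions of Theorem \ref{thCP} are not unique. Uniqueness fails for positive smooth data arbitrarily close, in any $\Sigma^m$, to $0$ or to $u_G$.
\end{cor}

\begin{rem}
The uniqueness assumption of \cite[Corollary 1.3]{CP} is therefore false in every neighbourhood of $u_G$. We do not claim that solutions move away from the orbit of $u_G$, nor that uniqueness fails for the datum $u_G$ itself.
\end{rem}

The earlier non-uniqueness results for equations of KdV type that we know of concern solutions outside the energy space. Those of Cohen and Kappeler \cite{CK} are badly behaved at spatial infinity or defined on a half-line. Those of Christ \cite{Ch} and of Gismondi, Ma, Pathak and Radu \cite{GMPR} are so rough that the nonlinearity needs a special definition. In the opposite direction, bounded solutions of the usual KdV equation are unique \cite{CKV}.

\subsubsection{Nonlinear superposition and amplification}

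Our starting point is the superposition principle of Ferriere \cite{F} for the logarithmic Schr\"odinger equation. There, a sum of well separated packets solves the equation up to a tiny defect, and the distance to a true solution is controlled by an $L^2$ estimate whose rate does not depend on the amplitudes. We apply this idea to infinitely many packets, of frequencies of order $k_n=9^n$ and amplitudes $k_n^{-s}$, with $s$ large. The rate is still independent of the amplitudes, but it is now the frequency of the active packet, which is of order $1/t$. It just fails to be integrable, and we show that the corresponding growth does occur.

The background is a positive function with a deep valley, of height $k_n^{-s}$, at distance about $k_n$ from the origin. The $n$-th packet consists of three waves which cross this valley together, at a time of order $1/k_n$. Through a five-wave resonance, they turn a small incoming wave of frequency $k_{n+1}$ into a much larger one of frequency $k_n$. The latter reaches the next valley exactly when the next packet does. Infinitely many such stages fit in a finite time, and the amplitude of the final wave is not determined by $u_{\rm in}$.

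Several other ideas are borrowed. Non-uniqueness through an instability in self-similar variables is due to Jia and \v Sver\'ak \cite{JS} and Vishik \cite{V}, see also \cite{ABC}. Cascades of information from infinite frequency go back to Lorenz \cite{L}, and were realized for the Navier--Stokes equations, by another mechanism, in \cite{CoP,CDP}. We use Kato's weighted estimate \cite{K}, semiclassical measures \cite{G}, compensated compactness for resonant waves as in \cite{JMR}, and a topological shooting argument as in \cite{CMM}.

\subsection{Outline of the paper}

Section \ref{sec2} studies one stage of the cascade. In Section \ref{sec3}, we superpose the packets, prove the energy estimate, and deduce Theorem \ref{main} from Proposition \ref{key}. This proposition is proved in Section \ref{sec4}.

\section{Propagation of wave packets}\label{sec2}

\subsection{A five-wave resonance}

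The Airy equation has the plane waves $e^{i(\xi x+\xi^3t)}$. Three frequencies $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ are in resonance with $1$ and $9$ when
\begin{equation}\label{curve}
\kappa_1+\kappa_2+\kappa_3=10,\qquad\kappa_1^3+\kappa_2^3+\kappa_3^3=730 .
\end{equation}
Given the first equation, the second one means $\prod_q(10-\kappa_q)=90$. The point $(7,8,-5)$ lies on this curve, and $\kappa_1$ is a local parameter there. We fix a real solution with $|\kappa-(7,8,-5)|\le10^{-2}$ such that, for every $d$,
\begin{equation}\label{dioph}
|p(\kappa_1)|\ge(2+\|p\|)^{-C_d}\quad\text{for all nonzero integer polynomials $p$ of degree $\le d$},
\end{equation}
where $\|p\|$ is the largest modulus of a coefficient. Almost every $\kappa_1$ is suitable by the Borel--Cantelli lemma, since $\{|p|<\delta\}$ has measure at most $2d\,\delta^{1/d}$ for $\delta<1$. In particular, each $\kappa_q$ is transcendental.

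Let $(e_q)$ be the canonical basis of $\Z^3$ and $\one\coloneqq(1,1,1)$. For $j\in\Z^3$, set
\[
P_j\coloneqq\sum_qj_q\kappa_q,\qquad Q_j\coloneqq\sum_qj_q\kappa_q^3,\qquad\Omega_j(\xi)\coloneqq\xi^3+(P_j-\xi)^3-Q_j .
\]
If $P_j\ne0$, then $\Omega_j$ is quadratic, and its roots have sum $P_j$ and product $(P_j^3-Q_j)/(3P_j)$. They are the frequencies coupled by the harmonic $j$. The next lemma says that only \eqref{curve} can link different stages.

\begin{lem}\label{arith}
Let $j\in\Z^3\setminus\{0\}$.
\begin{enumerate}
\item[(i)] $|P_j|\ge c|j|^{-C}$, and $|P_j^3-Q_j|\ge c|j|^{-C}$ unless $j=\pm e_q$.
\item[(ii)] The roots of $\Omega_{\pm\one}$ are $\pm1$ and $\pm9$. For $j\ne\pm\one$, every real root of $\Omega_j$ is zero or transcendental.
\item[(iii)] The set $\mathcal S$ of real transcendental roots of all the $\Omega_j$, $j\neq0$, satisfies $\mathcal S\cap9^l\mathcal S=\emptyset$ for $l\in\Z\setminus\{0\}$.
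\end{enumerate}
\end{lem}

\begin{proof}
For $j=n\one\neq0$, the discriminant has the sign of $2920-1000n^2$. Real roots thus exist only for $n=\pm1$, and they are given by \eqref{curve}. Assume now $j\notin\Z\one$.

Let $\mathbb F$ be the algebraic closure of $\mathbb Q(\kappa_1)$ in $\mathbb C$. Consider the embeddings of $\mathbb F$, over $\overline{\mathbb Q}$, into the Puiseux series in $1/\mathsf t$ which send some $\kappa_q$ to $\mathsf t$. The two other numbers $10-\kappa_{q'}$ and $10-\kappa_{q''}$ have sum $10+\kappa_q$ and product $90/(10-\kappa_q)$. The associated quadratic is irreducible over $\overline{\mathbb Q}(\kappa_q)$, because its discriminant has a simple pole. Hence each embedding satisfies
\[
\kappa_q=\mathsf t,\qquad\kappa_{q'}=-\mathsf t+O(\mathsf t^{-2}),\qquad\kappa_{q''}=10+90\,\mathsf t^{-2}+O(\mathsf t^{-3})
\]
for some ordering $(q,q',q'')$, and every ordering occurs. With $d\coloneqq j_q-j_{q'}$, we have $P_j=d\mathsf t+O(1)$ and $Q_j=d\mathsf t^3+O(1)$. Choosing $d\ne0$ shows that $P_j\ne0$.

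Call \emph{slope} of a root $\xi$ the limit $\lambda$ of $\xi/\mathsf t$ as $\mathsf t\to\infty$. If $d\ne0$, the slopes of the two roots are the solutions of
\[
\lambda^2-d\lambda+\tfrac13(d^2-1)=0 .
\]
If $d=0$ and $j_{q''}\ne0$, then $P_j\to10j_{q''}$ and both slopes vanish. If $d=j_{q''}=0$, then $P_j\sim-90j_q\mathsf t^{-2}$ and $Q_j\to-270j_q$, so the slopes are $\pm1$. Thus a nonzero slope is either $\pm1$, or is non-real with $\Re\lambda=d/2$, $|\lambda|^2=(d^2-1)/3$ and $|d|\ge3$. In the latter case $(\Re\lambda)^2/|\lambda|^2$ determines $|d|$. Therefore two nonzero slopes with a real ratio have the same modulus.

We claim that every root has a nonzero slope for some embedding, except the root $0$ of $\Omega_{\pm e_q}$. This is clear if we can choose $|d|\ge2$. Otherwise, $\pm j=n\one+e_q$ for some $n$ and $q$. If $n=0$, the roots are $0$ and $\pm\kappa_q$. If $n\ne0$, then $\Omega_j$ has its coefficients in $\mathbb Q(\kappa_q)$. The product of its roots has a simple pole at $\kappa_q=-10n$, since $730n\ne1000n^3$, and so has the square of their difference. The roots are thus exchanged by an automorphism of $\mathbb F$ over $\overline{\mathbb Q}(\kappa_q)$. When $\kappa_q=\mathsf t$ one of them has slope $\pm1$, and the claim follows.

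A number with a nonzero slope is transcendental, which gives (ii). If $\xi$ and $9^l\xi$ are in $\mathcal S$, we compare their slopes in an embedding where that of $\xi$ is nonzero, and get $l=0$. This is (iii).

The claim also shows that $\Omega_j(0)=P_j^3-Q_j\ne0$ unless $j=\pm e_q$. Multiply $P_j$, or $P_j^3-Q_j$, by the same quantity with $j_2$ and $j_3$ exchanged, and by a fixed power of $10-\kappa_1$. The result is a nonzero integer polynomial in $\kappa_1$, of bounded degree and with coefficients $O(|j|^6)$. Then \eqref{dioph} gives (i), which is obvious for $j\in\Z\one\setminus\{0\}$.
\end{proof}

\subsection{From \eqref{kdv} to a transport system}\label{subsys}

A stage of frequency $k$ is described in the variables
\begin{equation}\label{var}
\tau=\frac{kt}\Lambda,\qquad X=\frac x{\Lambda k},\qquad\zeta_\xi\coloneqq\tau-1+\frac{X-27}{3\xi^2},
\end{equation}
where $\Lambda$ is a large constant. The quantity $\zeta_\xi$ is constant along the rays of frequency $\xi k$. An elementary but essential fact is that
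\begin{equation}\label{match}
\text{$\zeta_1$ for the stage of frequency $9k$ equals $9\zeta_9$ for the stage of frequency $k$.}
\end{equation}

Let $h\coloneqq10^{-3}$. Fix smooth functions $\chi,\varphi$ with values in $[0,1]$ as follows. The function $\chi$ equals $1$ on $[-2h,2h]$ and vanishes outside $[-3h,3h]$. The function $\varphi$ equals $1$ for $|X-27|\le3h/4$, is positive exactly for $|X-27|<h$, and satisfies $|\varphi^{(j)}|\le C_{j,\delta}\varphi^{1-\delta}$ for all $j$ and $\delta\in(0,1)$. The usual construction from $e^{-1/x}$ has this property.

Set $G(y)\coloneqq(1+y)\ln(1+y)-y$. For $Y=\sum_q\alpha_q\cos\theta_q$ with $|\alpha_q|\le1/6$, expand
\[
\ln(1+Y)=\sum_{j\in\Z^3}A_j(\alpha)e^{ij\cdot\theta},\qquad G(Y)=\sum_{j\in\Z^3}G_j(\alpha)e^{ij\cdot\theta}.
\]
The coefficients are real and vanish at $\alpha=0$. Together with their derivatives, they are $O(e^{-c|j|})$. By parity, $2G_{e_q}=\alpha_q\beta_q(\alpha)$ with $\beta_q$ smooth and $\beta_q(0)=0$. Only odd powers of $Y$ contribute to $A_\one$, so that $A_\one=\frac14\alpha_1\alpha_2\alpha_3(1+\cdots)$ is a power series with nonnegative coefficients.

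Define $\alpha_q\coloneqq\frac1{10}\chi(\zeta_{\kappa_q})\varphi(X)$, and the nonlinear phases $\eta_q$ by
\begin{equation}\label{eta}
(\partial_\tau-3\kappa_q^2\partial_X)\eta_q=-\Lambda\kappa_q\beta_q(\alpha),\qquad{\eta_q}_{|\tau=0}=0 .
\end{equation}
With $\kappa_*\coloneqq\sum_q\kappa_q^{-1}-10/9$ and two real constants $d_0,d_1$, set, for $|X-27|<h$,
\begin{equation}\label{psi}
\psi\coloneqq\eta_1+\eta_2+\eta_3-\frac{\Lambda\kappa_*}3\int_{27}^X\ln\varphi+d_1(X-27)+d_0 .
\end{equation}
The function $A_\one(\alpha)e^{i\psi}$, extended by zero, is $\mathcal C^1$ and is supported in $\{|X-27|\le h,\ |\tau-1|\le4h\}$. We shall prove in Section \ref{sec4} that the envelopes of small waves of frequencies $9k$ and $k$ satisfy, in the limit $k\to\infty$,
\begin{equation}\label{sys}
\begin{aligned}
(\partial_\tau-243\,\partial_X)y_{\rm in}+9i\Lambda\bigl(A_0\,y_{\rm in}+A_\one e^{i\psi}\,\overline{y_{\rm out}}\bigr)&=0,\\
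(\partial_\tau-3\,\partial_X)y_{\rm out}+i\Lambda\bigl(A_0\,y_{\rm out}+A_\one e^{i\psi}\,\overline{y_{\rm in}}\bigr)&=0 .
\end{aligned}
\end{equation}

\subsection{Study of the transfer map}

We write $\hat f(\omega)=\int e^{-i\omega\zeta}f(\zeta)\dd\zeta$.

\begin{lem}\label{gain}
Let $f\in L^2$ be supported in $[-5h/9,5h/9]$. Consider the solution of \eqref{sys} with $y_{\rm in}=f(\zeta_9)$ and $y_{\rm out}=0$ for $\tau\le1/2$. Then $y_{\rm out}=g(\zeta_1)$ for $\tau\ge2$, where $g$ is supported in $[-5h,5h]$ and
\[
\hat g(\omega)=H(\omega)\overline{\hat f(-\omega)} .
\]
The function $H$ is smooth, independent of $f$, and $O(\jb\omega^{-1})$. One can choose $d_0,d_1$, depending on $\Lambda$, so that $H(0)$ is real and tends to $+\infty$ with $\Lambda$.
\end{lem}

\begin{proof}
The support of $g$ follows from that of $A_\one$. Both waves move to the left with speed at least $3$. Hence, in the strip $|X-27|\le h$, the solution vanishes unless $|\tau-1|\le3h/2$. On this rectangle, and on the parts of the rays of \eqref{eta} which lead to it inside the strip, $\alpha_q=\varphi(X)/10$ for all $q$. The coefficients of \eqref{sys} are therefore independent of $\tau$ on the rectangle. The Fourier transforms in $\tau$ of $3y_{\rm in}$ and $\overline{y_{\rm out}}$ then form a vector $\mathsf y$ which satisfies
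\[
\partial_X\mathsf y=\begin{pmatrix}i\bigl(\frac\omega{243}+\frac{\Lambda A_0}{27}\bigr)&\frac{i\Lambda}9A_\one e^{i\psi}\\[3pt]-\frac{i\Lambda}9A_\one e^{-i\psi}&i\bigl(\frac\omega3-\frac{\Lambda A_0}3\bigr)\end{pmatrix}\mathsf y .
\]
Let $\mathsf T(\omega)$ be the transfer matrix from $27+h$ to $27-h$. The formula for $\hat g$ follows, with $H$ smooth and $|H(\omega)|=3|\mathsf T_{21}(-\omega)|$. Once the diagonal is removed by unimodular factors, the other entries are $\mathcal C^1$ functions multiplied by $e^{\pm80i\omega X/243}$. An integration by parts gives $H=O(\jb\omega^{-1})$.

Now let $\omega=0$. For $|X-27|\le3h/4$, $A_0$ is constant, $A_\one$ equals its maximum $A^*>0$, and $\psi$ is affine. Choose $d_1$ so that $\partial_X\psi=10\Lambda A_0/27$ there. After the diagonal is removed, the matrix is constant and Hermitian on this interval, with eigenvalues $\pm\Lambda A^*/9$. The transfer matrix of this interval has thus norm $\exp(\frac{\Lambda A^*}9\frac{3h}2)$. Those of the two remaining intervals have inverses of norm at most $\exp(\frac{\Lambda A^*}9\frac h4)$. Hence $\|\mathsf T(0)\|\ge\exp(\Lambda A^*h/9)$.

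Since $|\mathsf y_1|^2-|\mathsf y_2|^2$ is conserved, $\|\mathsf T\|\le1+2|\mathsf T_{21}|$, and so $|H(0)|\to\infty$. Finally, $H$ depends on $d_0$ through a factor $e^{id_0}$.
\end{proof}

We now fix the parameters. Given $m$, let $\sigma\coloneqq m+1$ and $r\coloneqq4\sigma+4$. Choose $\Lambda$ so large that the real numbers $S$ and $s$ defined by
\begin{equation}\label{defS}
H(0)=27\cdot9^{S+3/4},\qquad s\coloneqq S-1
\end{equation}
satisfy $S\ge r+500$. Set $\mu\coloneqq H/H(0)$, and define $\mathcal K$ by $\widehat{\mathcal Kg}(\omega)=\mu(\omega)\overline{\hat g(-\omega/9)}$. By Lemma \ref{gain}, $\mathcal K$ acts on $L^2([-5h,5h])$, and
\begin{equation}\label{io}
\text{the input $g(9\zeta_9)$ produces the output $3\cdot9^{S+3/4}(\mathcal Kg)(\zeta_1)$.}
\end{equation}

\begin{lem}\label{rigid}
There exists a smooth $g_*$, supported in $[-5h,5h]$, such that $\int g_*=1$ and $\mathcal K(\gamma g_*)=\bar\gamma g_*$ for all $\gamma\in\mathbb C$. If $(g_l)_{l\ge0}$ is bounded in $L^2([-5h,5h])$ and $g_l=3\mathcal Kg_{l+1}$ for all $l$, then $g_l=(\int g_l)\,g_*$.
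\end{lem}

\begin{proof}
We have $\widehat{\mathcal K^{2n}g}(\omega)=\Pi_n(\omega)\hat g(81^{-n}\omega)$, where
\[
\Pi_n(\omega)\coloneqq\prod_{0\le l<n}\mu(81^{-l}\omega)\,\overline{\mu(-81^{-l}\omega/9)} .
\]
Since $\mu=1+O(\omega)$ and $\mu=O(\jb\omega^{-1})$, these products are uniformly bounded and converge locally uniformly. Call the limit $\hat g_*$. It decays faster than any power, because the number of factors of size $O(|\omega|^{-1/2})$ tends to infinity with $|\omega|$. If $\int g=1$, then $\mathcal K^{2n}g\to g_*$ in the sense of distributions, which gives the support of $g_*$. The identity for $\mathcal K(\gamma g_*)$ is read on the product. Finally,
\[
\hat g_l(\omega)=9^n\,\Pi_n(\omega)\,\hat g_{l+2n}(81^{-n}\omega)=\Pi_n(\omega)\bigl(\hat g_l(0)+O(9^{-n}|\omega|)\bigr),
\]
and we let $n\to\infty$.
\end{proof}

\section{Nonlinear superposition}\label{sec3}

For $0\le j\le r$, fix smooth positive weights $\rho_j$, equal to $x^{S-j}$ for $x\ge2$ and to $|x|^{(r-j)/2}$ for $x\le-2$. We require $\rho_j'>0$ on $[0,\infty)$ and $\rho_r'\ge0$ on $\R$. Errors will be measured in the norm
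\[
\|w\|_Z^2\coloneqq\sum_{j=0}^r\|\rho_j\,\partial_x^jw\|_{L^2}^2 .
\]
The space $Z$ is compactly embedded in $\Sigma^m$. We also fix a smooth nondecreasing $\vartheta_0$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and we write $F(u)=u\ln u$.

\subsection{The approximate solution}

\emph{The background.} Let $u_*$ be smooth, positive, and equal to a multiple of $|x|^{-\sigma}$ for large $|x|$. Such functions are dense among the nonnegative elements of $\Sigma^m$. With $k_n\coloneqq9^n$ and $n_*$ large, define $B_0$ by
\[
\frac1{B_0(x)}=\frac1{u_*(x)}+\sum_{n\ge n_*}k_n^s\,\varphi\Bigl(\frac x{\Lambda k_n}\Bigr).
\]
The support of the $n$-th term is called the $n$-th \emph{valley}. We have $B_0\le u_*$, and $B_0\gtrsim x^{-s}$ for $x\ge1$. The assumption on $\varphi^{(j)}$ gives, uniformly in $n_*$,
\begin{equation}\label{symb}
|\partial_x^j\ln B_0|\le C_{j,\delta}\jb x^{-j+\delta},\qquad j\ge0,\ \delta>0 .
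\end{equation}
For $u=e^\ell$, the equation reads $\ell_t+\ell_{xxx}+3\ell_x\ell_{xx}+\ell_x^3+(1+\ell)\ell_x=0$. Let $\sum_pt^p\ell_p(x)$ be its formal solution with $\ell_0=\ln B_0$. By induction, $|\partial_x^j\ell_p|\lesssim\jb x^{-p-j+\delta}$. We set $B\coloneqq\exp\sum_{p\le J}t^p\ell_p$, with an integer $J>S$. For $t\in[0,1]$, the residual of $B$ in \eqref{kdv} is bounded in $Z$, and
\begin{equation}\label{BB0}
|\partial_x^j\ln(B/B_0)|\lesssim t\jb x^{-1-j+\delta}.
\end{equation}

\emph{The packets.} Set $b\coloneqq1+\ln B_0$. The phase of a wave of frequency $\xi$ on this background is
\[
\Theta_\xi(t,x)\coloneqq\xi x+\xi^3t+\frac1{3\xi}\int_0^xb .
\]
Fix $n\ge n_*$ and use the variables \eqref{var} with $k=k_n$. For $0<X\le230$,
\[
\varphi_n(X)\coloneqq\frac{k^{-s}}{B_0(x)}=\frac{k^{-s}}{u_*(x)}+\sum_{l=0}^{n-n_*}9^{-sl}\varphi(9^lX)\le1.1 .
\]
For $\tau\ge0$ and $X>0$, let $\alpha_q^n\coloneqq\frac1{10}\chi(\zeta_{\kappa_q})\,k^{-s}/B_0$, which vanishes for $X\ge230$. Define $\eta_q^n$ by \eqref{eta} with $\alpha^n$ in place of $\alpha$, and set
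\[
\theta_1^n\coloneqq\Theta_{\kappa_1k}+\eta_1^n+\lambda_n\zeta_{\kappa_1}+\lambda_n',\qquad
\theta_2^n\coloneqq\Theta_{\kappa_2k}+\eta_2^n-\lambda_n\zeta_{\kappa_2},\qquad
\theta_3^n\coloneqq\Theta_{\kappa_3k}+\eta_3^n .
\]
Note that $b=1-s\ln k-\ln\varphi_n$, and that $\zeta_{\kappa_1}-\zeta_{\kappa_2}$ is a nonzero multiple of $X-27$. Thanks to \eqref{curve}, we can thus choose the real constants $\lambda_n=O(\ln k)$ and $\lambda_n'$ so that
\[
\psi_n\coloneqq\theta_1^n+\theta_2^n+\theta_3^n-\Theta_k-\Theta_{9k}
\]
is given by \eqref{psi} with $\eta_q^n,\varphi_n$ in place of $\eta_q,\varphi$. The supports of the three $\alpha_q^n$ have common points only in $|X-27|<1$. Hence
\begin{equation}\label{convA}
A_\one(\alpha^n)e^{i\psi_n}\longrightarrow A_\one(\alpha)e^{i\psi}\quad\text{uniformly, as }n\to\infty .
\end{equation}
The $n$-th packet is $z_n\coloneqq\vartheta_0(k^{-0.99}x)(z_n^0+z_n^1)$, where
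\[
z_n^0\coloneqq B_0\sum_q\alpha_q^n\cos\theta_q^n,\qquad
z_n^1\coloneqq\frac{B_0}{k^2}\sum_{j\notin\{0,\pm e_q\}}\frac{P_j\,G_j(\alpha^n)}{P_j^3-Q_j}\,e^{ij\cdot\theta^n}.
\]
The series converges, with its derivatives, by Lemma \ref{arith}(i). The condition $|\zeta_{\kappa_q}|\le3h$ shows that
\begin{equation}\label{geom}
\begin{gathered}
\operatorname{supp}z_n\subset\{k_n^{0.99}\le x\le230\Lambda k_n,\ t\le1.4\,\Lambda/k_n\},\\
\text{and this support meets a valley only if }t\ge0.9\,\Lambda/k_n .
\end{gathered}
\end{equation}
In particular, at any given time at most one packet meets the valleys.

\begin{prop}[Nonlinear superposition]\label{super}
Let $U\coloneqq B+\sum_{n\ge n_*}z_n$ and $R\coloneqq\partial_tU+\partial_x^3U+\partial_xF(U)$. If $n_*$ is large, then $C^{-1}B_0\le U\le CB_0$ for $t\in[0,1]$. Moreover, for $t\in(0,1]$,
\begin{align}
|\partial_x^j\ln U|&\lesssim1+x^j\,1_{\{1\le x\le C/t\}},\qquad1\le j\le r+1,\label{lnU}\\
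\|R(t)\|_Z&\lesssim t^{-2/3}.\label{res}
\end{align}
Finally, $U\in\mathcal C([0,1],\Sigma^m)$, $U(0)$ is smooth, and $U(0)\to u_*$ in $\Sigma^m$ as $n_*\to\infty$.
\end{prop}

\begin{proof}
Consider the functions $b$, $\alpha_q^n$ and $\exp i(\theta_q^n-\kappa_qkx-\kappa_q^3k^3t)$ on the support of $z_n$. By \eqref{symb}, each derivative $\partial_\tau$ or $\partial_X$ applied to them costs at most $k^{1/50}$. We call them \emph{slow}. Since $G_j(0)=0$, the function $B_0G_j(\alpha^n)$ is $k^{-s}$ times a slow function of size $O(e^{-c|j|})$. Hence
\[
|\partial_x^jz_n|\lesssim k_n^{j-s},\qquad|\partial_x^jz_n^1|\lesssim k_n^{j-s-2}.
\]
We have $|z_n^0|\le B_0/3$. Outside the valleys, $\sum_n|z_n|/B_0\lesssim x^{\sigma-s}$, which is small on the supports. The bounds on $U$ follow. So does \eqref{lnU}, because $x^s\sum_{k_n\gtrsim x}k_n^{j-s}\lesssim x^j$. The last assertions follow from $|\partial_x^jB|\lesssim u_*$ and $\|z_n\|_{\Sigma^m}\lesssim k_n^{m+1-s}$.

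To prove \eqref{res}, we first estimate the residual of a single packet,
\[
R_n\coloneqq\partial_tz_n+\partial_x^3z_n+\partial_x\bigl[(1+\ln B)z_n+B\,G(z_n/B)\bigr].
\]
We claim that, where $x\ge2k^{0.99}$,
\begin{equation}\label{Rn}
|\partial_x^jR_n|\lesssim k^{j-s-0.9},\qquad0\le j\le r .
\end{equation}
By \eqref{BB0} and the bound on $z_n^1$, the bracket can be replaced, up to such an error, by
\[
bz_n^0+B_0\sum_jG_j(\alpha^n)e^{ij\cdot\theta^n}.
\]
We examine each harmonic.
\begin{itemize}
\item For $j=0$, the only term is $\partial_x(B_0G_0)=O(k^{-s-0.98})$.
\item For $j=\pm e_q$, the terms of order $k^{3-s}$ cancel by the dispersion relation. The amplitude $B_0\alpha_q^n$ is a function of $\zeta_{\kappa_q}$, so the transport terms cancel by the definitions of $\Theta$ and $\eta_q^n$. What remains is $k^{-s}$ times $k\partial_x^2$, $\partial_x^3$ or $\partial_x$ of slow functions.
\item For the other $j$, the leading part of $(\partial_t+\partial_x^3)z_n^1$ cancels $ikP_jB_0G_je^{ij\cdot\theta^n}$. What remains is $O(k^{-s-0.9}e^{-c|j|})$.
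\end{itemize}
Each further derivative costs at most $k$, which proves \eqref{Rn}. This region contributes $O(k^{S-s-0.9+1/2})=O(k^{0.6})$ to $\|R_n\|_Z$. Where $x\le2k^{0.99}$, the crude bound $|\partial_x^jR_n|\lesssim k^{j+3-s}$ gives the contribution $O(k^{4.5-(S-r)/100})=O(1)$.

It remains to bound the derivative of the defect of superposition,
\[
F(U)-F(B)-\sum_n\bigl(F(B+z_n)-F(B)\bigr)=\sum_nz_n\,z_{<n}\int_0^1\!\!\int_0^1\frac{\dd\lambda\dd\lambda'}{B+\lambda z_{<n}+\lambda'z_n},
\]
where $z_{<n}\coloneqq\sum_{n'<n}z_{n'}$. By \eqref{geom}, the $n$-th term lives outside the valleys. There, $\sum_{n'}|z_{n'}|/B\lesssim x^{\sigma-s}\lesssim k_n^{-3}$, and each derivative costs at most $k_n$. The $x$-derivative of this term therefore satisfies \eqref{Rn} too. Summing over $k_n\lesssim1/t$ gives \eqref{res}.
\end{proof}

\subsection{The energy estimate}

We look for solutions $u=U+w$. In order to deal with Schwartz functions only, we set $\chi_N(x)\coloneqq\chi(x/k_N^2)$ and first solve
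\begin{equation}\label{eqw}
\partial_tw+\partial_x^3w+\partial_x\Bigl(\chi_N\bigl[(1+\ln U)w+U\,G(w/U)\bigr]\Bigr)=-\chi_NR .
\end{equation}
The nonlinearity is smooth for $|w|<U$ and compactly supported in $x$, so the classical energy method applies (see \cite{K}). Schwartz data with $|w|\le U/2$ give a unique Schwartz solution, which depends continuously on them. It can be continued as long as $|w|\le U/2$ and its $H^2$ norm stays bounded.

\begin{lem}\label{energy}
There exist $\delta_0,C>0$, independent of $N$, such that the following holds. As long as $t\in(0,1]$ and $\|w\|_Z\le\delta_0$, a Schwartz solution of \eqref{eqw} satisfies $|w|\le C\|w\|_ZU\le U/2$ and
\begin{equation}\label{ineq}
\frac{\mathrm d}{\mathrm dt}\|w\|_Z^2\le C\|w\|_Z^2+C\int_1^{C/t}x^{2S+1}w^2\dd x+Ct^{-2/3}\|w\|_Z .
\end{equation}
\end{lem}

The integral is $O(t^{-1}\|w\|_Z^2)$. It will be important that it contains no derivative of $w$.

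\begin{proof}
Write $w_j=\partial_x^jw$. Use the Sobolev inequality on intervals of length $1/x$ on the right, and of length $1$ on the left. Since $S=s+1$ and $r=4\sigma+4$, we get, for $j\le r/2+1$,
\begin{equation}\label{sob}
|w_j|/U\lesssim x^{j-1/2}\|w\|_Z\quad(x\ge1),\qquad|w_j|/U\lesssim\|w\|_Z\quad(x\le2).
\end{equation}
Set $\rho_{r+1}\coloneqq\rho_r/\jb x$ and $\mathcal D\coloneqq\sum_{j=1}^{r+1}\int_0^\infty\jb x\rho_j^2w_j^2$. We differentiate \eqref{eqw} $j$ times, multiply by $2\rho_j^2w_j$, integrate, and sum over $j\le r$.

The dispersive term gives
\[
\sum_j\int\bigl(-3(\rho_j^2)'w_{j+1}^2+(\rho_j^2)'''w_j^2\bigr)\le-c\mathcal D+C\|w\|_Z^2 .
\]
Indeed, for $x<0$ we have $|(\rho_j^2)'|\lesssim\rho_{j+1}^2$ if $j<r$, whereas $\rho_r'\ge0$.

In the linear term, we integrate by parts the product containing $w_jw_{j+1}$. We use $|\ln U|\lesssim\ln(2+|x|)$, the bound \eqref{lnU}, and $x^p\rho_j=x\rho_{j+1-p}$ for $x\ge2$. This term is then bounded by
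\[
C\|w\|_Z^2+C\sum_{j\le r}\int_1^{C/t}x\rho_j^2w_j^2 .
\]
On a dyadic interval $[\lambda,2\lambda]$ with $\lambda\ge1$, interpolation gives
\[
\lambda^{-j}\|w_j\|_{L^2}\le\delta\lambda^{-r-1}\|w_{r+1}\|_{L^2}+C_\delta\|w\|_{L^2}.
\]
So the last sum is at most $\delta\mathcal D+C_\delta\int_1^{2C/t}x^{2S+1}w^2$, for any $\delta>0$.

Split $\mathcal N\coloneqq\chi_NU\,G(w/U)$ into $\vartheta_0\mathcal N$ and $(1-\vartheta_0)\mathcal N$. Each term of $\partial_x^j(\vartheta_0\mathcal N)$ has at least two factors $w_p$. We put the highest derivative in $L^2$ and use \eqref{sob} and \eqref{lnU} for the other factors. This gives $\|\jb x^{1/2}\rho_j\partial_x^j(\vartheta_0\mathcal N)\|_{L^2}\lesssim\|w\|_Z^2$. After one integration by parts, the contribution of $\vartheta_0\mathcal N$ is at most $C(\mathcal D^{1/2}+\|w\|_Z)\|w\|_Z^2$.

In $\partial_x^{j+1}((1-\vartheta_0)\mathcal N)$, the coefficient of $w_{j+1}$ is bounded in $W^{1,\infty}$ by \eqref{sob}, and the other terms are $O(\sum_{p\le j}|w_p|)$. This part contributes $O(\|w\|_Z^2)$. We absorb the terms in $\mathcal D$ and conclude with \eqref{res}.
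\end{proof}

\subsection{Proof of Theorem \ref{main}}

The $n$-th stage is the time interval $[t_{n+1},t_n]$, where $t_n\coloneqq3\Lambda/k_n$. At time $t_n$, its variable $\zeta_1$ is given by $x=\Lambda k_n(21+3\zeta_1)$. For $|\gamma|\le1$, let $w$ be the solution of \eqref{eqw} with
\begin{equation}\label{seed}
w(t_N)=2k_N^{-S-3/4}\Re\bigl(\gamma\,g_*(\zeta_1)\,e^{i\Theta_{k_N}}\bigr).
\end{equation}
Then $\|w(t_N)\|_Z\le K_1t_N^{1/4}$, with $K_1$ independent of $N$. We set $\gamma_N\coloneqq\gamma$ and, for $n<N$,
\begin{equation}\label{gam}
\gamma_n\coloneqq k_n^{S+3/4}\int\bigl(we^{-i\Theta_{k_n}}\bigr)\bigl(t_n,\Lambda k_n(21+3\zeta)\bigr)\,\chi(\zeta/3)\dd\zeta .
\end{equation}
This number measures the signal which leaves the $n$-th stage. It is the only quantity which grows faster than $t^{1/4}$.

\begin{prop}\label{key}
There exist $K\ge K_1$ and $n_0\ge n_*$ such that the following holds for all $N\ge n>n_0$ and $|\gamma|\le1$. Assume that $w$ exists on $[t_N,t_n]$, that $\|w(t)\|_Z\le Kt^{1/4}$ there, and that $|\gamma_n|\le1$. Then $w$ exists on $[t_N,t_{n-1}]$, satisfies the same bound there, and
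\[
|\gamma_{n-1}-3\overline{\gamma_n}|\le1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $u_*$, then $n_*$, so that $u_{\rm in}\coloneqq U(0)$ lies in the given neighbourhood. Let $T\coloneqq t_{n_0}$. We may increase $n_0$, so $T$ is as small as we like and $KT^{1/4}\le\delta_0$. Fix $|\Gamma|\le1$ and $N>n_0$.

Let $\mathcal O_N$ be the closed unit disc, and define inductively $\mathcal O_{n-1}\coloneqq\{\gamma\in\mathcal O_n,\ |\gamma_{n-1}|\le1\}$. By Proposition \ref{key}, these sets are well defined and closed. Moreover, $\mathsf e_n\coloneqq\gamma_{n-1}-3\overline{\gamma_n}$ is a continuous map from $\mathcal O_n$ to the unit disc. Extend it to a continuous map from $\mathbb C$ to the unit disc, and set
\[
\tilde\gamma_N\coloneqq\gamma,\qquad\tilde\gamma_{n-1}\coloneqq3\overline{\tilde\gamma_n}+\mathsf e_n(\gamma).
\]
The map $\gamma\mapsto\tilde\gamma_{n_0}$ is a bounded continuous perturbation of an invertible $\R$-linear map. By Brouwer's theorem, it takes the value $\Gamma$ at some $\gamma$. Since $|\tilde\gamma_n|\le(|\tilde\gamma_{n-1}|+1)/3$, we have $|\tilde\gamma_n|\le1$ for all $n$. By induction from $n=N$, it follows that $\gamma\in\mathcal O_n$ and $\gamma_n=\tilde\gamma_n$. We have found a solution $w^N$ of \eqref{eqw} on $[t_N,T]$ with
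\[
\|w^N(t)\|_Z\le Kt^{1/4},\qquad\gamma_{n_0}=\Gamma .
\]

By the equation, $\partial_tw^N$ is bounded in $L^2$, locally uniformly on $(0,T]$. A subsequence thus converges in $\Sigma^m$, locally uniformly on $(0,T]$, to some $w_\Gamma$. This limit satisfies $\|w_\Gamma(t)\|_Z\le Kt^{1/4}$ and $|w_\Gamma|\le U/2$. Hence $u_\Gamma\coloneqq U+w_\Gamma$ is a positive solution of \eqref{kdv} in $\mathcal C([0,T],\Sigma^m)$, with datum $u_{\rm in}$. It is classical because $m\ge4$. Formula \eqref{gam} with $n=n_0$ recovers $\Gamma$ from $w_\Gamma(T)$, so these solutions are pairwise distinct.

Finally, $u=u_\Gamma$ satisfies $|\ln u|\lesssim\ln(2+|x|)$. Thus $\Phi\coloneqq\partial_x^2u+F(u)$ belongs to $\mathcal C([0,T],H^1)$, and $\partial_tu=-\partial_x\Phi$. We obtain $\frac{\mathrm d}{\mathrm dt}E(u)=\int\Phi\,\partial_x\Phi=0$ and $\frac{\mathrm d}{\mathrm dt}M(u)=2\int\Phi\,\partial_xu=0$.
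\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec4}

Let $K\ge\max(K_1,1)$ be arbitrary. Consider a sequence of triples $(N,n,\gamma)$ which satisfy the assumptions, with $n\to\infty$. By Lemma \ref{energy} and Gronwall's lemma on $[t_n,9t_n]$, the solution exists up to $t_{n-1}$ for large $n$, and
\begin{equation}\label{crude}
\|w(t)\|_Z\le CKt^{1/4},\qquad t_N\le t\le t_{n-1}.
\end{equation}
We shall prove that, along a subsequence,
\begin{equation}\label{goal}
\gamma_{n-1}-3\overline{\gamma_n}\longrightarrow0,\qquad\limsup\sup_{[t_n,t_{n-1}]}t^{-1/4}\|w(t)\|_Z\le K_0,
\end{equation}
where $K_0$ \emph{does not depend on $K$}. The proposition then follows by contradiction, for any $K>K_0$.

\subsection{Rescaling}

We extract subsequences without further mention. We may assume that $\gamma$ converges and that $N-n\to L\in\{0,1,\dots,\infty\}$. Use the variables \eqref{var} with $k=k_n$, and set
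\[
\varepsilon\coloneqq\frac1{\Lambda k^2},\qquad D\coloneqq-i\varepsilon\partial_X,\qquad W\coloneqq k^{S+3/4}w .
\]
In the limit, $\tau$ runs from $\tau_0\coloneqq3\cdot9^{-L}\ge0$ to $27$. This interval is made of the stages $I_l\coloneqq[9^{-l}/3,\,3\cdot9^{-l}]$, for $-1\le l<L$. For any $X_0>0$ and large $n$, \eqref{crude} gives
\begin{equation}\label{bdW}
\sum_{j\le r}\|X^{S-j}D^jW(\tau)\|_{L^2(X>X_0)}\le CK\tau^{1/4}.
\end{equation}

Let $\vartheta\coloneqq\vartheta_0(X/X_0)$ and $V\coloneqq\vartheta W$, where $X_0$ ranges over a sequence tending to $0$. Only the values of $W$ and of the coefficients for $X\ge X_0$ matter, and we cut off or extend them smoothly for smaller $X$. Equation \eqref{eqw} becomes
\begin{equation}\label{eqV}
\partial_\tau V-\frac i\varepsilon D^3V+i\Lambda D\bigl((\chi_Nb+a)V\bigr)=-3\vartheta'D^2W+o(1)+D\,o(1).
\end{equation}
Here $o(1)$ tends to zero in $L^2_X$, uniformly on each $I_l$, and
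\[
a\coloneqq\ln\Bigl(1+\sum_q\alpha_q^{n+l}\cos\theta_q^{n+l}\Bigr)\quad\text{on }I_l .
\]
Indeed, during $I_l$ the packets other than $z_{n+l}$ are outside the valleys, by \eqref{geom}. With \eqref{BB0}, this shows that $1+\ln U-b-a\to0$ uniformly for $X\ge X_0$. The nonlinear term is negligible since $w/U\to0$ uniformly, and the rescaled residual is $O(k^{-1/12})$ by \eqref{res}.

We write the computations for the stage $I_0$. Those for $I_l$ are the same after a fixed dilation, which multiplies frequencies by $9^l$. On $I_0$,
\[
a=\sum_ja_j\mathsf E_j,\qquad\mathsf E_j\coloneqq e^{i(P_jX+Q_j\tau)/\varepsilon},\qquad|a_j|=|A_j(\alpha^n)|\le Ce^{-c|j|}.
\]
For $X\ge X_0$ and fixed $j$, the derivatives of $a_j$ and of $\chi_Nb$ are $O(k^\delta)$ for any $\delta>0$. For $p\in\mathcal C_c^\infty(\R)$, the commutator of $p(D)$ with a Lipschitz function $f$ has norm $O(\varepsilon\|f'\|_{L^\infty})$ on $L^2$. All such commutators below therefore tend to zero. Note also that $D(\chi_NbV)=O(\ln k)$ in $L^2$.

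\subsection{The frequencies carried by the error}

For real $p\in\mathcal C_c^\infty(\R)$, \eqref{eqV} gives
\begin{equation}\label{micro}
\frac{\mathrm d}{\mathrm d\tau}\|p(D)V\|_{L^2}^2=-6\int\vartheta\vartheta'|Dp(D)W|^2-2\Lambda\sum_{j\ne0}\Re\bigl\langle ia_j\mathsf E_jV,\,Dp(D)^2V\bigr\rangle+o(1).
\end{equation}
The real functions $\chi_Nb$ and $a_0$ contribute through commutators only. The right-hand side is bounded. By Ascoli's theorem, there are even positive measures $\nu_\tau$ such that
\[
\|p(D)V(\tau)\|_{L^2}^2\longrightarrow\int p^2\dd\nu_\tau\qquad\text{for all $p$ and $\tau$}.
\]
By \eqref{bdW}, no mass escapes to infinite frequency, so $\nu_\tau(\R)=\lim\|V(\tau)\|_{L^2}^2=O(\tau^{1/2})$.

\begin{lem}\label{freq}
Each $\nu_\tau$ is carried by $\pm9^{\Z}$.
\end{lem}

\begin{proof}
Fix $j\ne0$ and $\tau_1<\tau_2$ in $I_0$. For real $p\in\mathcal C_c^\infty(\R)$, \eqref{eqV} and the identity $\mathsf E_jD=(D-P_j)\mathsf E_j$ yield
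\[
\varepsilon\frac{\mathrm d}{\mathrm d\tau}\bigl\langle a_j\mathsf E_jV,p(D)V\bigr\rangle=-i\bigl\langle a_j\mathsf E_jV,(\Omega_jp)(D)V\bigr\rangle+o(1).
\]
Hence $\int_{\tau_1}^{\tau_2}\langle a_j\mathsf E_jV,p(D)V\rangle\dd\tau\to0$ whenever $p$ vanishes near the real roots of $\Omega_j$. If instead $p$ is supported near a root $\xi$, only the frequencies near $\xi-P_j$ of the first factor $V$ contribute. We apply the Cauchy--Schwarz inequality to these pieces and shrink the neighbourhoods. Since $\vartheta\vartheta'\ge0$ and $\nu_\tau$ is even, \eqref{micro} gives
\begin{equation}\label{meas}
\nu_{\tau_2}(\mathcal B)\le\nu_{\tau_1}(\mathcal B)+C\int_{\tau_1}^{\tau_2}\sum_{j\ne0}e^{-c|j|}\sum_{\substack{\xi\in\mathcal B\\\Omega_j(\xi)=0}}|\xi|\sqrt{\nu_\tau(\{\xi\})\,\nu_\tau(\{P_j-\xi\})}\dd\tau .
\end{equation}
This is first obtained with $p^2$ in place of the indicator function of $\mathcal B$. By Lemma \ref{arith}(i), the roots are $O(|j|^C)$. It is thus an inequality between finite measures, and it holds for every Borel set $\mathcal B$. On $I_l$, it holds with all the roots multiplied by $9^l$.

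The mass outside $\pm9^\Z$ is initially zero. This follows from \eqref{seed} if $L<\infty$, and holds in the limit $\tau\to0$ if $L=\infty$.

First take for $\mathcal B$ the complement of $\pm9^\Z\cup\bigcup_l9^l\mathcal S$. By Lemma \ref{arith}(ii), it contains no nonzero root of any stage. So $\nu_\tau(\mathcal B)=0$ for all $\tau$, and in particular $\nu_\tau(\{0\})=0$.

Next take $\mathcal B=9^l\mathcal S$. By Lemma \ref{arith}(iii), $\nu_\tau(\mathcal B)$ does not increase outside $I_l$. During $I_l$, the partner of a root in $\mathcal B$ is the other root of the same polynomial, so it lies in $\mathcal B\cup\{0\}$. The integrand in \eqref{meas} is then at most $C\nu_\tau(\mathcal B)$, and Gronwall's lemma gives $\nu_\tau(\mathcal B)=0$.
\end{proof}

\subsection{The profiles}

For $l\in\Z$, write $\Theta^l\coloneqq\Theta_{k_{n+l}}$, and let $y_l$ be the weak limit of $e^{-i\Theta^l}W$ on $X>0$. Let $p_l$ be a cutoff equal to $1$ near $9^l$ and supported in $(9^l/2,2\cdot9^l)$. Then
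\[
V_l\coloneqq e^{-i\Theta^l}p_l(D)V\rightharpoonup\vartheta y_l .
\]
With $\xi=9^l$, we have $\varepsilon\partial_\tau\Theta^l=\xi^3$ and $\varepsilon\partial_X\Theta^l=\xi+\varepsilon\Lambda b/(3\xi)$. Lemma \ref{freq} thus implies that $DV_l$ and $D^2V_l$ tend to $0$ in $L^2_{\rm loc}$.

Apply $e^{-i\Theta^l}p_l(D)$ to \eqref{eqV}. On compact sets, the two terms $i\Lambda\xi bV_l$ cancel, by the choice of $\Theta^l$. The third derivative also produces $-\partial_X(3\xi^2+3\xi D+D^2)V_l$. We obtain
\begin{equation}\label{eqVl}
(\partial_\tau-3\xi^2\partial_X)V_l=-e^{-i\Theta^l}p_l(D)\bigl[i\Lambda D(aV)+3\vartheta'D^2W\bigr]+o(1)+\partial_Xo(1),
\end{equation}
where $o(1)$ tends to zero in $L^2_{\rm loc}$, and is bounded in $L^\infty_\tau L^2_X$ on compact sets. In particular, the weak convergence of $V_l$ holds at each time.

We pass to the weak limit on $I_0$. By \eqref{eqV}, $(\varepsilon\partial_\tau-iD^3)V=o(1)+D\,o(1)$. An integration by parts then shows that $e^{-i\Theta^l}a_j\mathsf E_jV\rightharpoonup0$ unless $\Omega_j(9^l)=0$. By Lemma \ref{arith}(ii), this leaves $j=0$, and $j=\one$ when $l\in\{0,1\}$. In view of \eqref{convA}, the pair $(y_{\rm in},y_{\rm out})=(y_1,y_0)$ solves \eqref{sys}, and the other profiles satisfy
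\[
(\partial_\tau-3\cdot81^l\partial_X)y_l+i9^l\Lambda A_0\,y_l=0 .
\]
Here $A_0=\lim A_0(\alpha^n)$ is real. It differs from the function of Section \ref{subsys} only for $X<4$, which has no influence on the region $X>4$. In general, $y_l$ is coupled to another profile only during $I_l$ and $I_{l-1}$. At other times, $|y_l|$ is transported to the left.

If $L<\infty$, only $y_L$ is nonzero at $\tau_0$. If $L=\infty$, then $\|\vartheta y_l(\tau)\|_{L^2}\to0$ as $\tau\to0$. In both cases, for $l<L$, the profile $y_l$ vanishes before $I_l$, and it is created on the support of $A_\one$. Therefore, for every integer $l$ with $-1\le l\le L$,
\[
y_l=9^{-l(S+3/4)}g_l(\zeta_1)\qquad\text{at }\tau=3\cdot9^{-l},
\]
where $\zeta_1$ is the variable of the stage $n+l$ and $g_l$ is supported in $[-5h,5h]$. We have $\|g_l\|_{L^2}\le CK$ by \eqref{bdW}, and $\int g_l=\lim\gamma_{n+l}\eqqcolon\gamma^{(l)}$. Moreover, \eqref{match} and \eqref{io} give $g_l=3\mathcal Kg_{l+1}$ for $l<L$. By Lemma \ref{rigid}, together with \eqref{seed} if $L<\infty$,
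\[
g_l=\gamma^{(l)}g_*,\qquad\gamma^{(l)}=3\overline{\gamma^{(l+1)}} .
\]
This proves the first part of \eqref{goal}.

Since $|\gamma^{(0)}|\le1$, we also have $|\gamma^{(l)}|\le3$ for all $l$. The profile $y_l$ is supported in $X\le28\cdot9^l$, and the system \eqref{sys} has bounded coefficients. Thus $\|X^Sy_l(\tau)\|_{L^2}\le C9^{-l/4}$ at all times, while $y_l=0$ for $\tau<9^{-l}/3$. Consequently,
\begin{equation}\label{bdy}
\sum_l\|X^Sy_l(\tau)\|_{L^2(X>0)}^2\le C\tau^{1/2},\qquad\text{with $C$ independent of $K$.}
\end{equation}

\subsection{Strong convergence and conclusion}

\begin{lem}\label{strong}
For all $l$ and $\tau$, $\nu_\tau(\{9^l\})=\|\vartheta y_l(\tau)\|_{L^2}^2$.
\end{lem}

\begin{proof}
The difference $\nu_\tau(\{9^l\})-\|\vartheta y_l(\tau)\|_{L^2}^2$ is nonnegative. It vanishes at $\tau_0$ if $L<\infty$, and tends to $0$ with $\tau$ if $L=\infty$. It is enough to show that it does not increase, and we do so on $I_0$.

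Integrate \eqref{micro} with $p=p_l$. For $j\ne\one$, the roots of $\Omega_j$ in the support of $p_l$ carry no mass. These harmonics disappear in the limit, as in the proof of Lemma \ref{freq}. So does $j=\one$ unless $l\in\{0,1\}$, in which case it contributes
\[
-2\Lambda9^l\,\Re\iint iA_\one e^{i\psi}\,\overline{V_0V_1}\dd X\dd\tau+o(1).
\]
By \eqref{eqVl}, $(\partial_\tau-3\partial_X)V_0$ and $(\partial_\tau-243\partial_X)V_1$ are relatively compact in $H^{-1}_{\rm loc}$. The two vector fields are independent. The div--curl lemma \cite{M} therefore gives $V_0V_1\to\vartheta^2y_0y_1$ in the sense of distributions. The product is bounded in $L^\infty_\tau L^1_X$, so we can pass to the limit in the integral.

We treat the first term of \eqref{micro} by weak lower semicontinuity. The increment of $\nu_\tau(\{9^l\})$ is then at most
\[
-6\cdot81^l\iint\vartheta\vartheta'|y_l|^2-2\Lambda9^l\,1_{\{l=0,1\}}\Re\iint i\vartheta^2A_\one e^{i\psi}\,\overline{y_0y_1}.
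\]
By the equation for $y_l$, this is exactly the increment of $\|\vartheta y_l\|_{L^2}^2$.
\end{proof}

By Lemmas \ref{freq} and \ref{strong}, $V_l\to\vartheta y_l$ strongly in $L^2$ at each time. Moreover, the asymptotically orthogonal waves $V_le^{i\Theta^l}$ and their conjugates carry all the mass of $V$. Hence, for every bounded $f$ with compact support in $X>0$,
\begin{equation}\label{mass}
\int fW(\tau)^2\dd X\longrightarrow2\sum_l\int f\,|y_l(\tau)|^2\dd X .
\end{equation}

We finally integrate \eqref{ineq} from $t_N$ to $t\le t_{n-1}$, and multiply by $k^{1/2}$. By \eqref{crude}, the first and last terms of the right-hand side contribute $O(K^2k^{-1/12})$. Thus
\[
k^{1/2}\|w(t)\|_Z^2\le CK_1^2+C\int_{3\cdot9^{n-N}}^{27}\int_{1/(\Lambda k)}^{C/\tau}X^{2S+1}W^2\dd X\dd\tau+o(1).
\]
By \eqref{crude} again, the regions $\tau<\delta$ and $X<\delta$ contribute $O(K^2\delta^{1/2})$ to the double integral. On the remaining region, \eqref{mass}, \eqref{bdy} and dominated convergence bound its limit by $C\int_0^{27}\tau^{-1/2}\dd\tau$, with $C$ independent of $K$ and $\delta$. We let $\delta\to0$. Since $t$ is comparable to $1/k$ on $[t_n,t_{n-1}]$, this gives the second part of \eqref{goal}, and Proposition \ref{key} is proved. \qed

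\end{document}
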